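\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\eps{\varepsilon}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cO{\mathcal{O}}
\def\one{\mathbf{1}}

\begin{document}
\title{A short proof of the branch length asymptotics and the three-arm bound for geodesics in the directed landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The genealogy of a sample from a population growing in the plane can be modelled by the tree of infinite upward geodesics in the directed landscape. Ganguly, Schweinsberg and Shuai found the asymptotic length of the branches ancestral to $k$ out of $n$ points sampled from a segment or from a box, and with it the exponents of the site frequency spectrum. Their argument rests on a bound $Ct^{-5/3}\log^{52}t$ for the probability that three geodesics avoid each other until time $t$.

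We give short proofs of all three results. By duality, the three-arm bound follows from a bound on the probability that two geodesics pass close to each other without merging. That event can be read from two Airy lines at a single location, so no analysis over several scales is needed. The branch length asymptotics then follow from the ergodic theorem and exact scaling. The proofs identify the limiting constants as negative moments of the size of a family, and reduce the power of the logarithm to $15$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The mutations seen in a sample of individuals carry information about the genealogical tree of the sample, and hence about the way the population has grown. For growth in the plane, Ganguly, Schweinsberg and Shuai \cite{GSS} took this tree to be the geodesic tree of the directed landscape and determined the resulting pattern of mutations. The purpose of this article is to give a simpler proof of their results.

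\subsection{The site frequency spectrum}

In a sample of size $n$, the site frequency spectrum records, for each $k<n$, how many mutations are carried by exactly $k$ individuals. If mutations fall on the tree at a constant rate, this count is conditionally Poisson, with mean proportional to the length of the branches having exactly $k$ sampled descendants. The expected length is proportional to $1/k$ for Kingman's coalescent \cite{Fu}. For an exponentially growing population it is asymptotically proportional to $1/(k(k-1))$ when $k\ge2$ \cite{Dur}.

\subsection{Spatial growth}

Different powers appear when a population grows only along its boundary, as in the Eden model or first passage percolation. These models are expected to lie in the KPZ universality class. Nonrigorous arguments predict the power $k^{-7/5}$ for a sample from the whole population \cite{FGKAH}, and $k^{-1/2}$ for a sample from its edge \cite{EPF}. The theorems of \cite{GSS} confirm both powers in the conjectured scaling limit of these models.

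\subsection{Geodesics in the directed landscape}

The directed landscape of Dauvergne, Ortmann and Vir\'ag \cite{DOV} is a random continuous function $\cL(x,s;y,t)$, defined for $s<t$. Its value is the largest weight of a path from $(x,s)$ to $(y,t)$, and a path attaining this weight is a geodesic. An infinite upward geodesic from $z=(x,s)$ is a path $u\mapsto(g(u),s+u)$, $u\ge0$, such that $g(0)=x$, $g(u)/u\to0$, and every finite piece is a geodesic. Almost surely there is a left-most one from every $z$, which we denote by $g_z$. We regard
$$z(u):=(g_z(u),s+u)$$
as the ancestor of $z$ after $u$ units of time.

We keep the notation of \cite{GSS}. The set of descendants of $w\in\R^2$ is
$$D_w=\{z: z(u)=w\text{ for some }u\ge0\}.$$
For $k\ge1$ and $A,B\subseteq\R^2$, put
$$Anc_k(A)=\{w:\#(D_w\cap A)=k\},\qquad l(B)=\int_\R\#\{y:(y,t)\in B\}\,dt.$$
Thus $l(Anc_k(A))$ is the length of the branches with exactly $k$ descendants in $A$.

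\subsection{Main results}

Let $o=(0,0)$. Write $V$ for the area of $D_{o(1)}$, and $\widetilde V$ for the length of the interval $D_{o(1)}\cap(\R\times\{0\})$. The letters $c$ and $C$ denote positive finite constants whose values may vary.

\begin{theorem}\label{edge}
Let $\widetilde U_n$ consist of $n$ independent uniform points of $[0,n]\times\{0\}$, independent of $\cL$. The constant $C_1=\frac32\E[\widetilde V^{-3/2}]$ is positive and finite, and for each $k\ge1$,
$$\frac{l(Anc_k(\widetilde U_n))}{n}\to C_1\frac{\Gamma(k+1/2)}{k!}\qquad\text{in probability as }n\to\infty.$$
\end{theorem}

\begin{theorem}\label{bulk}
Let $U_n$ consist of $n$ independent uniform points of $[0,n^{2/5}]\times[0,n^{3/5}]$, independent of $\cL$. The constant $C_2=\frac35\E[V^{-3/5}]$ is positive and finite, and for each $k\ge1$,
$$\frac{l(Anc_k(U_n))}{n}\to C_2\frac{\Gamma(k-2/5)}{k!}\qquad\text{in probability as }n\to\infty.$$
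\end{theorem}

\begin{theorem}\label{arms}
There is a constant $C$ such that for every $t\ge2$,
$$\P\big(g_{(-1,0)},\,g_{(0,0)},\,g_{(1,0)}\text{ are pairwise disjoint on }[0,t]\big)\le Ct^{-5/3}\log^{15}t.$$
\end{theorem}

These are the three main theorems of \cite{GSS}, with formulas for $C_1,C_2$ added and with $15$ in place of $52$. A three-arm bound with a smaller exponent was proved earlier by Busani \cite{Bus}. The bound of \cite{GSS} has since been used as an input by Zhang \cite{Zha}, and we know of no other proof of it. We neither remove the logarithm nor prove a matching lower bound.

The proof of the three-arm bound in \cite{GSS} works with the three geodesics directly. They force three near touches among the top three Airy lines, together with three nearly equal maxima. The touches may cluster on any scale, and controlling this takes a case analysis over two scales, a resampling theorem for the Airy line ensemble on several intervals, and a monotonicity theorem for gaps between bridges. We avoid these steps by passing first to the dual tree. The self-duality of the geodesic tree is due to Pimentel \cite{Pim} for exponential last passage percolation and to Bhatia \cite{Bha} for the landscape. It is a symmetry and provides no estimate by itself. The estimate for the dual event is proved here in full.

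Several ideas are borrowed. Duality was applied to coalescence times in \cite{Pim}, and to subtrees of the geodesic tree in \cite{BBB}. The link between disjoint geodesics and small gaps in a line ensemble is due to Hammond \cite{Ham}. Combining that link with the Brownian Busemann function, and computing the spectrum by scaling and Poisson sampling, are ideas of \cite{GSS}. The gamma ratios arise as in the occupancy problem \cite{GHP}, and the truncation in Section~\ref{sec:bulk} is a simple case of the stabilization method of Penrose and Yukich \cite{PY}. No result of \cite{GSS} is used.

\subsection{Where the exponents come from}

The ancestor $o(u)$ has descendants covering a length of order $u^{2/3}$ on the horizontal axis and an area of order $u^{5/3}$ in the plane. Write either quantity as $u^{1/\alpha}$. A sampled lineage then joins its $k$th sampled relative at a time of order $k^\alpha$, so it spends a time of order $k^{\alpha-1}$ on branches with $k$ sampled descendants. Each such branch is shared by $k$ lineages. This gives $k^{\alpha-2}$, which is $k^{-1/2}$ or $k^{-7/5}$. Proposition~\ref{mean} is the exact version of this calculation. The exponent in Theorem~\ref{arms} is explained in Section~\ref{sub:outline}.

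\subsection{Organization of the paper}

Section~\ref{sec:outline} reduces the theorems to four propositions, and Section~\ref{sec:inputs} states the known facts about geodesics that we need. The two sampling schemes are treated in Sections~\ref{sec:edge} and~\ref{sec:bulk}. Section~\ref{sec:arms} proves the three-arm bound and does not depend on those two sections.

\section{An outline of the proofs}\label{sec:outline}

\subsection{Outline of the proofs of Theorems \ref{edge} and \ref{bulk}}

We use one notation for both schemes:
$$
\begin{array}{llll}
\text{edge case:}&X=\R\times\{0\},&A_r=[0,r]\times\{0\},&\alpha=3/2,\\[2pt]
\text{bulk case:}&X=\R^2,&A_r=[0,r^{2/5}]\times[0,r^{3/5}],&\alpha=3/5.
\end{array}
$$
Let $m$ be Lebesgue measure on $X$, so that $m(A_r)=r$. The law of the geodesics is invariant under the scalings $(x,s)\mapsto(\rho^2x,\rho^3s)$. The scaling that takes $A_1$ to $A_r$ multiplies $m$ by $r$ and times by $r^\alpha$.

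We distribute the length of the tree among the sampled points. For $z\in A\subseteq X$, let
$$\sigma_k(z,A)=\int_0^\infty\one\{\#(D_{z(u)}\cap A)\le k\}\,du.$$
The sets $D_{z(u)}$ increase with $u$, so $\sigma_k(z,A)$ is the time until the ancestor of $z$ has more than $k$ descendants in $A$. It decreases when $A$ is enlarged. For finite $A$, a point of $Anc_j(A)$ lies on exactly $j$ lineages from $A$, and therefore
\begin{equation}\label{Lambda}
\Lambda_k(A):=\sum_{z\in A}\sigma_k(z,A)=\sum_{j=1}^k j\,l(Anc_j(A)).
\end{equation}
This is finite when $\#A>k$, because geodesics coalesce.

Let $\Pi$ be a Poisson process on $X$ with intensity $m$, independent of $\cL$. Set
$$s_k=\E[\sigma_k(o,\Pi\cup\{o\})],\qquad s_0=0,\qquad V_u=m(D_{o(u)}\cap X).$$
Thus $V_1=\widetilde V$ in the edge case and $V_1=V$ in the bulk case.

\begin{proposition}\label{mean}
In both cases $s_1=\Gamma(1+\alpha)\E[V_1^{-\alpha}]$. If this is finite, then for all $k\ge1$,
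$$s_k-s_{k-1}=\alpha\,\E[V_1^{-\alpha}]\,\frac{\Gamma(k-1+\alpha)}{(k-1)!}.$$
\end{proposition}

As $r$ grows, points of $\Pi$ enter $A_r$ at the times of a Poisson process of rate one. Let $\Pi_n$ be the set of the first $n$ points to enter, and let $r_n$ be the time at which the next one enters. Then $r_n/n\to1$ almost surely.

\begin{proposition}\label{edgeLLN}
In the edge case, $0<s_1<\infty$, and $\Lambda_k(\Pi_n)/n\to s_k$ in probability for every $k$.
\end{proposition}

\begin{proposition}\label{bulkLLN}
The same conclusions hold in the bulk case.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{edge} and \ref{bulk}]
Given $r_n$, the set $\Pi_n$ is a uniform sample of size $n$ from $A_{r_n}$, independent of $\cL$. Scaling $A_{r_n}$ onto $A_n$ shows that the branch length in the relevant theorem has the same law as $(n/r_n)^\alpha\,l(Anc_k(\Pi_n))$. The first factor tends to $1$. By \eqref{Lambda} and the three propositions,
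$$\frac{l(Anc_k(\Pi_n))}{n}=\frac{\Lambda_k(\Pi_n)-\Lambda_{k-1}(\Pi_n)}{kn}\to\alpha\,\E[V_1^{-\alpha}]\,\frac{\Gamma(k-1+\alpha)}{k!}$$
in probability, and $0<\E[V_1^{-\alpha}]<\infty$.
\end{proof}

\subsection{Outline of the proof of Theorem \ref{arms}}\label{sub:outline}

Let
$$\varphi(x)=g_{(x,0)}(1),\qquad \cT=\{\varphi(x):x\in\R\}.$$
The function $\varphi$ is nondecreasing, and the law of the set $\cT$ is translation invariant. Our main estimate says that the points of $\cT$ repel each other.

\begin{proposition}\label{pair}
For $0<\eps\le1/2$,
$$\P\big(\#(\cT\cap[-\eps,\eps])\ge2\big)\le C\eps^{5/2}\log^{15}(1/\eps).$$
\end{proposition}

Three disjoint geodesics leaving $[-\eps,\eps]$ are separated by two dual geodesics arriving in $[-\eps,\eps]$. So Theorem~\ref{arms} will follow from Proposition~\ref{pair} with $\eps=t^{-2/3}$.

The exponent $5/2$ arises as follows. If $\varphi$ takes two values in $[-\eps,\eps]$, then by monotonicity it takes two such values on one interval $[x,x+\eps]$ of a grid. Put $\delta\approx\sqrt\eps$. The top two Airy lines seen from $(x,0)$ are then within $\delta$ of each other at $0$, which has probability about $\delta^3$. Moreover, the sum of the top line and an independent Brownian motion is within $\delta$ of its maximum at $0$. Given the small gap, this costs $\delta^2$ on each side of $0$. There are about $1/\eps$ choices of $x$, and $\delta^7/\eps=\eps^{5/2}$.

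The bulk case needs only the following consequence. It is already known (it follows from \cite[Lemma 3.12]{GZ}), so Theorem~\ref{bulk} does not depend on a three-arm bound.

\begin{corollary}\label{density}
The intensity $\lambda=\E[\#(\cT\cap[0,1))]$ is finite.
\end{corollary}

\begin{proof}
If $[0,1)$ contains more than $j$ points of $\cT$, then one of the $j$ intervals $[i/j,(i+1)/j)$ contains two. For $j\ge2$ this has probability at most $Cj^{-3/2}\log^{15}j$, which is summable.
\end{proof}

\section{Known results for the directed landscape}\label{sec:inputs}

The law of the geodesics is invariant under translations and under the scalings above. Reflection in a horizontal line turns the downward geodesics into a family with the law of the upward ones. See \cite[Lemma 10.2]{DOV} and \cite[Proposition 1.23]{DV}. We use four further facts.

\begin{proposition}[{\cite[Corollary 3.20]{RV}}]\label{tree}
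Almost surely, any two of the geodesics $g_z$ meet, and they coincide from their first meeting onward.
\end{proposition}

In particular geodesics do not cross, and an ancestor of an ancestor of $z$ is an ancestor of $z$. Also, the law of the continuous path $g_{(x,s)}-x$ does not depend on $x$. Letting $x\to\infty$, we see that almost surely, for all integers $s<t$ and $M\ge1$, there is an $x$ with
\begin{equation}\label{fence}
g_{(-x,s)}(u)<-M\quad\text{and}\quad g_{(x,s)}(u)>M\qquad\text{for all }0\le u\le t-s.
\end{equation}

\begin{proposition}[{\cite[Lemma B.4]{BSS}}]\label{mixing}
The directed landscape is mixing under horizontal translations.
\end{proposition}

This also follows by scaling from \cite[Proposition 2.6]{Dau}, which shows that the restrictions of $\cL$ to two separated boxes of fixed width become independent as their height tends to zero.

\begin{proposition}[{\cite[Lemmas 4.4 and 4.7]{GZ}}]\label{busemann}
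There is a two-sided Brownian motion $W$ of variance parameter $2$, with $W(0)=0$ and independent of the landscape between times $0$ and $1$, such that almost surely, for every $x$, the point $\varphi(x)$ maximizes $y\mapsto\cL(x,0;y,1)+W(y)$.
\end{proposition}

Let $M=\sup_y\big(|\cL(0,0;y,1)+y^2|+|W(y)|\big)/(1+|y|)$. By \cite[Corollary 10.7]{DOV} and Gaussian bounds for $W$, we have $\P(M>a)\le Ce^{-ca^{3/2}}$. Comparing the maximizer $y=\varphi(0)$ with $0$ gives $y^2\le M(2+|y|)$, so $|y|\le M+2$. Hence, for each $x$,
\begin{equation}\label{wander}
\P(|\varphi(x)-x|>a)\le Ce^{-ca^{3/2}}.
\end{equation}

\begin{proposition}[{\cite[Theorem 3]{Bha}}]\label{dual}
One can couple $\cL$ with a second directed landscape $\cL'$ so that, almost surely, no infinite downward geodesic of $\cL'$ meets an infinite upward geodesic of $\cL$ once the starting points of both are removed. Here all geodesics have vertical asymptotic direction.
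\end{proposition}

\section{Sampling from the edge}\label{sec:edge}

\subsection{Proof of Proposition \ref{mean}}

This subsection applies to both cases.

\begin{proof}[Proof of Proposition \ref{mean}]
Given $\cL$, the number of points of $\Pi$ in $D_{o(u)}$ is Poisson with mean $V_u$. By scaling, $V_u$ has the law of $u^{1/\alpha}V_1$. Therefore
$$s_1=\E\int_0^\infty e^{-u^{1/\alpha}V_1}\,du=\Gamma(1+\alpha)\E[V_1^{-\alpha}].$$
If this is finite, then $V_1>0$ almost surely. The substitution $v=u^{1/\alpha}V_1$ gives
$$s_k-s_{k-1}=\E\int_0^\infty e^{-u^{1/\alpha}V_1}\frac{(u^{1/\alpha}V_1)^{k-1}}{(k-1)!}\,du
=\frac{\alpha\,\E[V_1^{-\alpha}]}{(k-1)!}\int_0^\infty e^{-v}v^{k-2+\alpha}\,dv,$$
where the event $V_1=\infty$ contributes zero throughout.
\end{proof}

We also record the form of the ergodic theorem used in both cases.

\begin{lemma}\label{ergodic}
Let $f(z,A)\ge0$ be a measurable function of $z$, $A$ and $\cL$ that is unchanged when all three are translated by the same vector of $X$. If $\bar f=\E[f(o,\Pi\cup\{o\})]$ is finite, then $n^{-1}\sum_{z\in\Pi_n}f(z,\Pi)\to\bar f$ almost surely.
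\end{lemma}

\begin{proof}
The random measure $\mu$ with mass $f(z,\Pi)$ at each $z\in\Pi$ is stationary, and it has intensity $\bar f$ by the Mecke formula. It is ergodic, since $\cL$ and $\Pi$ are independent and both are mixing under horizontal translations. The ergodic theorem for increasing convex sets whose inradius tends to infinity \cite{NZ} gives $\mu(A_r)/r\to\bar f$ almost surely. The sum in the lemma lies between $\mu(A_{r_n-1})$ and $\mu(A_{r_n})$, and $r_n/n\to1$.
\end{proof}

\subsection{Proof of Proposition \ref{edgeLLN}}

By \eqref{fence}, $\widetilde V<\infty$ almost surely, so $s_1>0$. If $\widetilde V<\eps$, then the geodesics from $(-\eps,0)$, $(0,0)$ and $(\eps,0)$ are disjoint until time $1$. Theorem~\ref{arms} and scaling give $\P(\widetilde V<\eps)\le C\eps^2$. Hence $\E[\widetilde V^{-3/2}]<\infty$, and every $s_k$ is finite. By Lemma~\ref{ergodic},
\begin{equation}\label{edgeerg}
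\frac1n\sum_{z\in\Pi_n}\sigma_k(z,\Pi)\to s_k.
\end{equation}

Let $n>2k$, and list $\Pi_n$ from left to right as $z_1,\dots,z_n$. The descendants on $X$ of any point form an interval. If such an interval contains $z_i$ and more than $k$ points of $\Pi$, then it contains $k+1$ consecutive points of $\Pi$, one of which is $z_i$. Thus
$$\sigma_k(z_i,\Pi_n)=\sigma_k(z_i,\Pi)\qquad\text{for }k<i\le n-k.$$
For $i\le k$, both sides are at most the coalescence time $\tau$ of $g_{z_1}$ and $g_{z_{k+1}}$. For $i>n-k$, both are at most the coalescence time $\tau_n$ of $g_{z_{n-k}}$ and $g_{z_n}$. So $\Lambda_k(\Pi_n)/n$ differs from the left side of \eqref{edgeerg} by at most $k(\tau+\tau_n)/n$. This tends to zero in probability, since $\tau$ is finite and $\tau_n$ has the law of $\tau$. \qed

\section{Sampling from the whole population}\label{sec:bulk}

Fix $k$. For $H>0$, write $\Lambda_k(\Pi_n)=Y_{n,H}+Z_{n,H}$, where
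$$Y_{n,H}=\sum_{z\in\Pi_n}\big(\sigma_k(z,\Pi_n)\wedge H\big),\qquad Z_{n,H}=\sum_{z\in\Pi_n}\big(\sigma_k(z,\Pi_n)-H\big)_+.$$

\subsection{Long lineages}

Let $\cO_H=\{z(H):z\in\R^2\}$. By Proposition~\ref{tree}, this set contains $z(u)$ for all $z$ and all $u\ge H$. Each of its horizontal slices has the law of $H^{2/3}\cT$, and so has intensity $\lambda H^{-2/3}$. Hence, for every rectangle $Q$,
\begin{equation}\label{old}
\E[l(\cO_H\cap Q)]=\lambda H^{-2/3}m(Q).
\end{equation}

\begin{lemma}\label{long}
For each $\theta>0$ there is $C_\theta<\infty$ such that, for all $H,\eta>0$,
$$\limsup_{n\to\infty}\P(Z_{n,H}>\eta n)\le\theta+C_\theta\,k\,H^{-2/3}/\eta.$$
\end{lemma}

\begin{proof}
Let $T(A)$ be the set of points ancestral to some but not all points of $A$. The set $T(A_1)$ is almost surely bounded. Indeed, by \eqref{fence} two geodesics pass on either side of the square $A_1$, and $T(A_1)$ lies in the bounded region that they enclose before they coalesce. Choose a rectangle $Q$ with $\P(T(A_1)\subseteq Q)\ge1-\theta$. By scaling, there is a rectangle $Q_n$ of area $2n\,m(Q)$ with $\P(T(A_{2n})\subseteq Q_n)\ge1-\theta$.

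Suppose that $n>k$, that $r_n\le2n$, and that $T(A_{2n})\subseteq Q_n$. We have
$$Z_{n,H}=\sum_{z\in\Pi_n}\int_H^\infty\one\{\#(D_{z(u)}\cap\Pi_n)\le k\}\,du.$$
Each point $z(u)$ counted here lies in $\cO_H\cap T(A_{2n})$ and is counted at most $k$ times. So $Z_{n,H}\le k\,l(\cO_H\cap Q_n)$. Since $\P(r_n>2n)\to0$, the lemma follows from \eqref{old} and Markov's inequality, with $C_\theta=2\lambda m(Q)$.
\end{proof}

\subsection{Proof of Proposition \ref{bulkLLN}}

We first show that, in probability,
\begin{equation}\label{short}
Y_{n,H}/n\to s_{k,H}:=\E[\sigma_k(o,\Pi\cup\{o\})\wedge H].
\end{equation}
Let $B(z,b)$ be the disc of radius $b$ about $z$. Every $z\in\Pi_n$ satisfies the first of the inequalities
$$\sigma_k(z,\Pi)\le\sigma_k(z,\Pi_n)\le\sigma_k(z,\Pi\cap B(z,b)).$$
It satisfies the second unless it is within distance $b$ of the boundary of $A_{r_n}$. For fixed $b$, the proportion of these exceptional points tends to zero in probability, and each contributes at most $H$ to $Y_{n,H}$. Apply Lemma~\ref{ergodic} to the two outer expressions, truncated at $H$. Up to errors that vanish in probability, $Y_{n,H}/n$ lies between $s_{k,H}$ and
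$$\E\big[\sigma_k\big(o,(\Pi\cup\{o\})\cap B(o,b)\big)\wedge H\big]
=\int_0^H\P\big(\#(D_{o(u)}\cap\Pi\cap B(o,b))<k\big)\,du.$$
This tends to $s_{k,H}$ as $b\to\infty$, by bounded convergence. That proves \eqref{short}.

By Lemma~\ref{long} with $H=1$ and $\theta=1/4$, there is an $\eta$ such that $\P(Z_{n,1}\le\eta n)\ge1/2$ for all large $n$. Since $Y_{n,H}\le n+Z_{n,1}$, it follows from \eqref{short} that $s_{k,H}\le1+\eta$ for all $H$. As $s_{k,H}\uparrow s_k$, we get $s_k<\infty$. Now combine \eqref{short} with Lemma~\ref{long}, letting $n\to\infty$, then $H\to\infty$, then $\theta\to0$. This gives $\Lambda_k(\Pi_n)/n\to s_k$ in probability.

It remains to check that $s_1>0$, for which $V<\infty$ suffices. The slice of $\cO_H$ at time $1$ has intensity tending to zero as $H\to\infty$. So almost surely no point at time $1$ lies in every $\cO_H$, and in particular $o(1)\notin\cO_H$ for some integer $H$. Then $D_{o(1)}$ lies in the strip $\R\times(1-H,1]$. It is also confined between the two geodesics in \eqref{fence}, taken with $s=1-H$, $t=1$ and $M>|\varphi(0)|$. So it is bounded. \qed

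\section{The three-arm bound}\label{sec:arms}

\subsection{The Airy line ensemble and pairs of disjoint paths}

Let $\cP_1>\cP_2>\cdots$ be the parabolic Airy line ensemble. All Brownian bridges below have variance parameter $2$. We use three standard properties \cite{PS,CH}.
\begin{enumerate}
\item For each $x$, the points $\xi_i=\cP_i(x)+x^2$ form the determinantal process with kernel $\langle f_u,f_v\rangle$, where $f_u=\mathrm{Ai}(u+\cdot)\in L^2(0,\infty)$.
\item Given all the other values of the ensemble, the restrictions of $\cP_1$ and $\cP_2$ to a bounded open interval are independent Brownian bridges conditioned on $\cP_1>\cP_2>\cP_3$.
\item Dropping the constraint involving $\cP_3$ makes this pair of curves stochastically lower \cite[Lemma 2.6]{CH}.
\end{enumerate}
The first property gives, for $K\ge1$,
\begin{equation}\label{tails}
\P(\xi_1>K)+\P(\xi_2<-K)\le Ce^{-cK^{3/2}}.
\end{equation}
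For the first term, use the expected number of points above $K$. For the second, use Chernoff's bound: the number of points above $-K$ is a sum of independent Bernoulli variables \cite{HKPV}, with mean of order $K^{3/2}$.

Write $S_1(x;y)=\cL(x,0;y,1)$. For $x_1\le x_2$ and $y_1\le y_2$, let $S_2(x_1,x_2;y_1,y_2)$ be the supremum of the total weight of two paths, from $(x_i,0)$ to $(y_i,1)$, that are disjoint at times in $(0,1)$. We need two results of Dauvergne and Zhang: the RSK identity \cite[Corollary 1.9]{DZ}, and the two-point tail bound of \cite[Section 3]{DZ}, which passes to the limit by \cite[Theorems 1.2 and 1.6]{DZ}.

\begin{proposition}[\cite{DZ}]\label{sheet}
The functions $S_1$ and $S_2$ are continuous and have the following properties.
\begin{enumerate}
\item[(a)] For each fixed $x$ there is a parabolic Airy line ensemble $\cP$, determined by the landscape between times $0$ and $1$, such that for all $y$,
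$$S_1(x;y)=\cP_1(y-x),\qquad S_2(x,x;y,y)=\cP_1(y-x)+\cP_2(y-x).$$
\item[(b)] For $j=1,2$, put $\bar S_j=S_j+\sum_{i\le j}(x_i-y_i)^2$. For all arguments $p,p'$ with $|p-p'|<1$ and all $a>0$,
$$\P\big(|\bar S_j(p)-\bar S_j(p')|>a|p-p'|^{1/2}\big)\le Ce^{-ca^{3/2}}.$$
\end{enumerate}
\end{proposition}

\subsection{An estimate at a single location}

\begin{lemma}\label{local}
Let $W$ be a two-sided Brownian motion of variance parameter $2$, with $W(0)=0$ and independent of $\cP$. Let $K\ge1$, $|x|\le K$ and $0<\delta\le1/K$. The probability that
\begin{equation}\label{event}
\cP_1(x)-\cP_2(x)\le\delta\qquad\text{and}\qquad \cP_1(x+y)+W(y)<\cP_1(x)+\delta\ \text{ for all }|y|\le1
\end{equation}
is at most $C(K\delta)^7+Ce^{-cK^{3/2}}$.
\end{lemma}

\begin{proof}
Let $G$ be the event that $|W(\pm1)|\le K$ and that $|\cP_i(x+y)+(x+y)^2|\le K$ for $i\in\{1,2\}$ and $y\in\{-1,0,1\}$. By \eqref{tails}, $\P(G^c)\le Ce^{-cK^{3/2}}$. Let
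$$F=G\cap\{\cP_1(x)-\cP_2(x)\le\delta\}.$$

\emph{The small gap.} For $w\ge-K$, the usual bounds on the Airy function give
$$\|f_w\|^2=\int_w^\infty\mathrm{Ai}^2\le CK^{1/2},\qquad \|\partial_wf_w\|^2=\int_w^\infty(\mathrm{Ai}')^2\le CK^{3/2}.$$
So for $u,v\ge-K$, the two-point function of the $\xi_i$ satisfies
$$\|f_u\|^2\|f_v\|^2-\langle f_u,f_v\rangle^2\le\|f_v\|^2\|f_u-f_v\|^2\le CK^2(u-v)^2.$$
Integrating over $|v|\le K$ and $v<u\le v+\delta$ yields
\begin{equation}\label{gap}
\P(F)\le C(K\delta)^3.
\end{equation}

\emph{Ordered bridges.} For strictly decreasing $a,b\in\R^d$, let $q_d(a,b)$ be the probability that $d$ independent bridges on $[0,1]$, from $a_i$ to $b_i$, do not meet. The Karlin--McGregor formula \cite{KM} and the Harish-Chandra--Itzykson--Zuber formula \cite{IZ} give
$$q_d(a,b)=\frac{\det(e^{a_ib_j/2})}{\prod_ie^{a_ib_i/2}}
=c_d\prod_{i<j}(a_i-a_j)(b_i-b_j)\int\exp\Big(\tfrac12\sum_{i,j}a_ib_j|U_{ij}|^2-\tfrac12\sum_ia_ib_i\Big)\,dU,$$
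where $dU$ is Haar probability measure on the $d\times d$ unitary matrices. The matrix $(|U_{ij}|^2)$ is doubly stochastic, so the exponent is nonpositive by the rearrangement inequality. Thus
\begin{equation}\label{q}
q_3(a,b)\le C\prod_{i<j}(a_i-a_j)(b_i-b_j),\qquad q_2(a,b)=1-e^{-(a_1-a_2)(b_1-b_2)/2}.
\end{equation}

\emph{The two sides.} Condition on $W(\pm1)$ and on all of $\cP$ except the top two curves on $(x-1,x)\cup(x,x+1)$. This determines $F$, and it makes the two sides $y>0$ and $y<0$ independent. Suppose that $F$ holds. For $y\in[0,1]$, put
$$B_0(y)=\cP_1(x)+\delta-W(y),\qquad B_1(y)=\cP_1(x+y),\qquad B_2(y)=\cP_2(x+y),$$
and let $a_i=B_i(0)$ and $b_i=B_i(1)$. The second condition in \eqref{event} requires $B_0>B_1$ on $[0,1]$, so we may assume $b_0>b_1$. On $F$ we have
$$a_0-a_2\le2\delta,\qquad b_0-b_2\le7K.$$
The curve $B_0$ is a Brownian bridge independent of $(B_1,B_2)$. Dropping the constraint involving $\cP_3$ can only make the event $B_0>B_1$ more likely. Hence its conditional probability is at most
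$$\frac{q_3\big((a_0,a_1,a_2),(b_0,b_1,b_2)\big)}{q_2\big((a_1,a_2),(b_1,b_2)\big)}
\le C\prod_{j=1,2}(a_0-a_j)(b_0-b_j)\le C(K\delta)^2.$$
Here we used \eqref{q}: since $(a_1-a_2)(b_1-b_2)\le7K\delta\le7$, the denominator is at least $c(a_1-a_2)(b_1-b_2)$. The same bound holds for $y\in[-1,0]$. So \eqref{event} has probability at most $C(K\delta)^4\,\P(F)+\P(G^c)$, and \eqref{gap} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{pair}}

We may assume that $\eps$ is small. Put $K=\log(1/\eps)$ and $\eta=K\sqrt\eps$, and take $W$ from Proposition~\ref{busemann}. Let $R$ be the event that
\begin{itemize}
\item $\varphi(-K)<-1$ and $\varphi(K)>1$;
\item each of $S_1$, $S_2$ and $W$ changes by at most $\eta$ when its arguments stay in $[-2K,2K]$ and each of them moves by at most $\eps$.
\end{itemize}
By Proposition~\ref{sheet}(b) and dyadic chaining, the oscillation of $\bar S_j$ over a given cube of side $2\eps$ exceeds $\eta/2$ with probability at most $Ce^{-cK^{3/2}}$. The same holds for $W$. It is enough to consider $C(K/\eps)^4$ cubes, and the parabolic terms change by at most $CK\eps\le\eta/2$. Together with \eqref{wander}, this gives
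$$\P(R^c)\le C(K/\eps)^4e^{-cK^{3/2}}\le C\eps^3.$$

Suppose that $R$ holds and that $\cT$ has two points in $[-\eps,\eps]$. Then there are $x'<x''$ in $(-K,K)$ such that $y'=\varphi(x')$ and $y''=\varphi(x'')$ satisfy
$$-\eps\le y'<y''\le\eps.$$
Cut $[x',x'']$ at the points of $\eps\Z$. The monotone function $\varphi$ takes different values at the two ends of some piece. Passing to this piece, we may assume that $x',x''\in[x,x+\eps]$ for some $x\in\eps\Z$ with $|x|\le2K$.

By Proposition~\ref{tree}, the geodesics from $(x',0)$ and $(x'',0)$ are disjoint until time $1$. Therefore
\begin{equation}\label{one}
S_2(x,x;0,0)\ge S_2(x',x'';y',y'')-\eta\ge S_1(x';y')+S_1(x'';y'')-\eta\ge2S_1(x;0)-3\eta.
\end{equation}
By Proposition~\ref{busemann}, for all $|y|\le1$,
\begin{equation}\label{two}
S_1(x;y)+W(y)\le S_1(x';y)+W(y)+\eta\le S_1(x';y')+W(y')+\eta\le S_1(x;0)+3\eta.
\end{equation}
For fixed $x$, the ensemble in Proposition~\ref{sheet}(a) is independent of $W$. The outer inequalities in \eqref{one} and \eqref{two} imply that it satisfies \eqref{event} at the location $-x$, with $\delta=4\eta$. Apply Lemma~\ref{local} with $2K$ in place of $K$, and sum over the at most $CK/\eps$ values of $x$. We obtain
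$$\P\big(\#(\cT\cap[-\eps,\eps])\ge2\big)\le C\eps^3+\frac{CK}{\eps}\Big((K^2\sqrt\eps)^7+e^{-cK^{3/2}}\Big)\le C\eps^{5/2}K^{15}.$$
This proves the proposition. \qed

\subsection{Proof of Theorem \ref{arms}}

Let $\eps=t^{-2/3}$. By enlarging $C$, we may assume that $\eps\le1/2$. By scaling, the probability in the theorem equals $\P(\varphi(-\eps)<\varphi(0)<\varphi(\eps))$.

Take $\cL'$ from Proposition~\ref{dual}. Let $\cT'$ be the set of positions at time $0$ of its left-most infinite downward geodesics started at time $1$. By reflection, $\cT'$ has the law of $\cT$. It is stationary and has finite intensity by Corollary~\ref{density}, so $0\notin\cT'$ almost surely.

On the event in question, choose $y_1$ and $y_2$ with
$$\varphi(-\eps)<y_1<\varphi(0)<y_2<\varphi(\eps).$$
The downward geodesic of $\cL'$ from $(y_1,1)$ starts between $g_{(-\eps,0)}$ and $g_{(0,0)}$, and it meets neither at a time in $(0,1)$. So its position at time $0$ lies in $[-\eps,0]$. Likewise, the one from $(y_2,1)$ reaches time $0$ in $[0,\eps]$. Since $0\notin\cT'$, these are two distinct points of $\cT'\cap[-\eps,\eps]$. By Proposition~\ref{pair}, the probability is at most
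$$C\eps^{5/2}\log^{15}(1/\eps)\le Ct^{-5/3}\log^{15}t.$$
This proves the theorem. \qed

\begin{thebibliography}{99}
\small
\bibitem{BBB} M. Bal\'azs, R. Basu and S. Bhattacharjee. Geodesic trees in last passage percolation and some related problems. arXiv:2308.07312.
\bibitem{Bha} M. Bhatia. Duality in the directed landscape and its applications to fractal geometry. \emph{Int. Math. Res. Not.} (2024). arXiv:2301.07704.
\bibitem{Bus} O. Busani. Non-existence of three non-coalescing infinite geodesics with the same direction in the directed landscape. arXiv:2401.00513.
\bibitem{BSS} O. Busani, T. Sepp\"al\"ainen and E. Sorensen. The stationary horizon and semi-infinite geodesics in the directed landscape. \emph{Ann. Probab.} 52 (2024). arXiv:2203.13242.
\bibitem{CH} I. Corwin and A. Hammond. Brownian Gibbs property for Airy line ensembles. \emph{Invent. Math.} 195 (2014).
\bibitem{Dau} D. Dauvergne. Non-uniqueness times for the maximizer of the KPZ fixed point. \emph{Adv. Math.} 442 (2024).
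\bibitem{DOV} D. Dauvergne, J. Ortmann and B. Vir\'ag. The directed landscape. \emph{Acta Math.} 229 (2022).
\bibitem{DV} D. Dauvergne and B. Vir\'ag. The scaling limit of the longest increasing subsequence. arXiv:2104.08210.
\bibitem{DZ} D. Dauvergne and L. Zhang. Disjoint optimizers and the directed landscape. \emph{Mem. Amer. Math. Soc.} (2024). arXiv:2102.00954.
\bibitem{Dur} R. Durrett. Population genetics of neutral mutations in exponentially growing cancer cell populations. \emph{Ann. Appl. Probab.} 23 (2013).
\bibitem{EPF} A. Eghdami, J. Paulose and D. Fusco. Branching structure of genealogies in spatially growing populations and its implications for population genetics inference. \emph{J. Phys.: Condens. Matter} 34 (2022).
\bibitem{Fu} Y.-X. Fu. Statistical properties of segregating sites. \emph{Theor. Popul. Biol.} 48 (1995).
\bibitem{FGKAH} D. Fusco, M. Gralka, J. Kayser, A. Anderson and O. Hallatschek. Excess of mutational jackpot events in expanding populations revealed by spatial Luria--Delbr\"uck experiments. \emph{Nat. Commun.} 7 (2016).
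\bibitem{GSS} S. Ganguly, J. Schweinsberg and Y. Shuai. Branch lengths for geodesics in the directed landscape and mutation patterns in growing spatially structured populations. arXiv:2506.01787.
\bibitem{GZ} S. Ganguly and L. Zhang. Fractal geometry of the space-time difference profile in the directed landscape via construction of geodesic local times. arXiv:2204.01674.
\bibitem{GHP} A. Gnedin, B. Hansen and J. Pitman. Notes on the occupancy problem with infinitely many boxes: general asymptotics and power laws. \emph{Probab. Surv.} 4 (2007).
\bibitem{Ham} A. Hammond. Exponents governing the rarity of disjoint polymers in Brownian last passage percolation. \emph{Proc. Lond. Math. Soc.} 120 (2020).
\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag. Determinantal processes and independence. \emph{Probab. Surv.} 3 (2006).
\bibitem{IZ} C. Itzykson and J.-B. Zuber. The planar approximation II. \emph{J. Math. Phys.} 21 (1980).
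\bibitem{KM} S. Karlin and J. McGregor. Coincidence probabilities. \emph{Pacific J. Math.} 9 (1959).
\bibitem{NZ} X. X. Nguyen and H. Zessin. Ergodic theorems for spatial processes. \emph{Z. Wahrsch. Verw. Gebiete} 48 (1979).
\bibitem{PY} M. D. Penrose and J. E. Yukich. Weak laws of large numbers in geometric probability. \emph{Ann. Appl. Probab.} 13 (2003).
\bibitem{Pim} L. P. R. Pimentel. Duality between coalescence times and exit points in last-passage percolation models. \emph{Ann. Probab.} 44 (2016).
\bibitem{PS} M. Pr\"ahofer and H. Spohn. Scale invariance of the PNG droplet and the Airy process. \emph{J. Stat. Phys.} 108 (2002).
\bibitem{RV} M. Rahman and B. Vir\'ag. Infinite geodesics, competition interfaces and the second class particle in the scaling limit. arXiv:2112.06849.
\bibitem{Zha} R. Zhang. Coalescence and the two-point covariance in the directed landscape. arXiv:2611.30085.
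\end{thebibliography}

\end{document}
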